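# A direct proof of the El Machkouri–Volný–Wu central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Machkouri, Volný and Wu proved a central limit theorem for sums, over arbitrary finite subsets of $\mathbb Z^d$, of a stationary function of an i.i.d. field with summable physical dependence measure. We give a short, self-contained proof under the same second-moment hypothesis. We write the error in Stein's identity as one absolutely convergent series and show that each term tends to zero. The proof uses no other central limit theorem, no $m$-dependent approximation, no blocking and no law of large numbers.

## 1. The theorem and its known proofs

Let $\varepsilon=(\varepsilon_k)_{k\in\mathbb Z^d}$ be i.i.d., and let $\varepsilon'$ be an independent copy. For a measurable function $F$ of $\varepsilon$, let $F^k$ be the result of replacing $\varepsilon_k$ by $\varepsilon'_k$, and put
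$$D_kF=F-F^k.$$
Let
$$X_j=g(\varepsilon_{j-s};\,s\in\mathbb Z^d),\qquad j\in\mathbb Z^d,$$
be real, centered and square integrable. Wu's physical dependence measure [17] is $\delta_j=\|D_0X_j\|_2$. By translation, $\|D_kX_j\|_2=\delta_{j-k}$. We assume throughout that
$$\Delta:=\sum_{j\in\mathbb Z^d}\delta_j<\infty .$$
We write $L$ for the Lévy distance, which metrizes weak convergence. The law $N(0,0)$ is the point mass at $0$.

**Theorem 1.** *Let $a_n:\mathbb Z^d\to\mathbb R$ be finitely supported, with $\sum_j a_n(j)^2\le1$ and $\max_j|a_n(j)|\to0$. Put $W_n=\sum_j a_n(j)X_j$ and $v_n=\mathbb EW_n^2$. Then*
$$L\big(W_n,\,N(0,v_n)\big)\to0 .$$

Let $\Gamma_n\subset\mathbb Z^d$ be any finite sets with $|\Gamma_n|\to\infty$. Write $S_{\Gamma_n}=\sum_{j\in\Gamma_n}X_j$ and $\sigma_n^2=\mathbb ES_{\Gamma_n}^2$. The choice $a_n=|\Gamma_n|^{-1/2}\mathbf 1_{\Gamma_n}$ gives
$$L\Big(S_{\Gamma_n}/\sqrt{|\Gamma_n|},\ N\big(0,\sigma_n^2/|\Gamma_n|\big)\Big)\to0 .$$
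This is the main theorem of El Machkouri, Volný and Wu [8, Theorem 1]. Their additional assumption $\sigma_n^2\to\infty$ is not needed.

### Previous proofs

The proof in [8] establishes a moment inequality and uses it to approximate $X$ by an $m_n$-dependent field. It tunes $m_n$ to the tail of $X_0$ so that Heinrich's central limit theorem for $m_n$-dependent fields [10] applies. Degenerate variances are treated separately. Biermé and Durieu [1] extended this method to weighted sums.

The simplest earlier proof I know is that of Klicnarová, Volný and Wang [11]. It treats weighted sums under Hannan's condition, which is weaker than $\Delta<\infty$ and is not considered here. By keeping $m$ fixed, it avoids the tuning of $m_n$. It still needs a moment inequality, an approximation lemma, variance comparisons, Heinrich's theorem and a double limit in $n$ and $m$.

In all these proofs, the Gaussian limit comes from a quoted central limit theorem for dependent fields. For rates of convergence under stronger assumptions, see Giraudo [9]. For a recent application of the theorem, see Briceño, Kosloff and Paviato [3].

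### What is new

The contribution is the proof in Section 2. The statement is known, since its weighted form follows from [11] by a subsequence argument. The proof removes both parts of the earlier arguments: the reduction to $m$-dependent fields, and the central limit theorem for those fields. Beyond elementary integration theory, it uses only $L^2$ martingale convergence and basic facts about weak convergence.

The framework is Stein's method [15], in the characteristic-function form of Tikhomirov [16] and Bolthausen [2]. Step 4 is essentially Bolthausen's concluding argument. The covariance identity of Step 1 is known [5, 7], and Chatterjee [4] combined a symmetrized version of it with Stein's method. Both steps are proved below.

The simplification is in Steps 2 and 3. The usual Stein argument, as in [2, 4], obtains $\mathbb E[Wf(W)]\approx\mathbb E[Tf'(W)]$ for a random sum $T$. It then shows that $T$ concentrates, using a variance bound that requires higher moments or truncation. We need no concentration. Stationarity moves each term to the origin, where it becomes a *fixed* integrable random variable. Every fixed random variable is asymptotically uncorrelated with $f'(W_n)$, because no single $\varepsilon_k$ has much influence on $W_n$.

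This last property is in the spirit of Rényi mixing [13], and termwise covariance estimates are familiar from Lindeberg-type proofs such as [6]. To my knowledge, the theorem has not previously been proved in this way.

## 2. Proof of Theorem 1

All indices range over $\mathbb Z^d$. We write $\operatorname{Cov}(U,F)=\mathbb E[UF]-\mathbb EU\,\mathbb EF$, also for complex variables.

### Step 1. A covariance identity

List the sites of $\mathbb Z^d$ in a sequence. Let $\mathcal F_{k-}$ be generated by the finitely many $\varepsilon_l$ with $l$ listed before $k$, and let $\mathcal F_k=\mathcal F_{k-}\vee\sigma(\varepsilon_k)$. Let $U$ and $F$ be square-integrable functions of $\varepsilon$, and put
$$P_kU=\mathbb E[U\mid\mathcal F_k]-\mathbb E[U\mid\mathcal F_{k-}].$$
Since $\mathbb E[U^k\mid\mathcal F_k]=\mathbb E[U\mid\mathcal F_{k-}]$, we have $P_kU=\mathbb E[D_kU\mid\mathcal F_k]$. In particular, $\|P_kU\|_2\le\|D_kU\|_2$.

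By martingale convergence, $U-\mathbb EU=\sum_kP_kU$ in $L^2$. Also $\mathbb E[P_kU\cdot F^k]=0$, because $F^k$ does not involve $\varepsilon_k$, while $P_kU$ integrates to zero in $\varepsilon_k$. Therefore
$$\operatorname{Cov}(U,F)=\sum_k\mathbb E[P_kU\cdot D_kF].\tag{1}$$

Put $U_{jk}=P_kX_0\cdot D_kX_j$. These variables do not depend on $n$. The Cauchy–Schwarz inequality gives
$$\sum_{j,k}\mathbb E|U_{jk}|\le\sum_{j,k}\delta_{-k}\delta_{j-k}=\Delta^2,
\qquad
\sum_r|a_n(r)a_n(r+j)|\le1.\tag{2}$$
By (1), $\mathbb E[X_0X_j]=\sum_k\mathbb EU_{jk}$. Hence $\sum_j|\mathbb E[X_0X_j]|\le\Delta^2$, and
$$v_n=\sum_j\mathbb E[X_0X_j]\sum_ra_n(r)a_n(r+j)\le\Delta^2.\tag{3}$$

### Step 2. A chain rule whose remainder tends weakly to zero

Fix $t\in\mathbb R$ and let $f(x)=e^{\mathrm itx}$, so that $|f'|\le|t|$ and $|f''|\le t^2$. For a real function $V$ of $\varepsilon$, define
$$R_k(V)=\int_0^1f'(V-uD_kV)\,du-\mathbb Ef'(V).$$
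Then $|R_k(V)|\le2|t|$. By the fundamental theorem of calculus,
$$D_k\big(f(V)\big)-D_kV\cdot\mathbb Ef'(V)=D_kV\cdot R_k(V).\tag{4}$$

**Lemma.** *Let $V_n$ be real functions of $\varepsilon$ with $\|D_lV_n\|_2\to0$ for every $l$. Then $\mathbb E[U R_k(V_n)]\to0$ for every $k$ and every integrable random variable $U$.*

*Proof.* The variable $R_k(V_n)$ differs from $f'(V_n)-\mathbb Ef'(V_n)$ by at most $\min(2|t|,\,t^2|D_kV_n|)$. This quantity is bounded and tends to zero in probability. By dominated convergence, it therefore suffices to prove that $\operatorname{Cov}(U,f'(V_n))\to0$.

Replacing $U$ by $\mathbb E[U\mid\varepsilon]$, we may assume that $U$ is a function of $\varepsilon$. The covariance has modulus at most $2|t|\,\|U\|_1$. So, by density in $L^1$, we may also assume that $U$ is bounded and depends on finitely many coordinates. Then only finitely many $P_lU$ are nonzero, and (1) gives
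$$|\operatorname{Cov}(U,f'(V_n))|\le t^2\sum_l\|P_lU\|_2\,\|D_lV_n\|_2\to0.\qquad\square$$

### Step 3. Stein's identity holds in the limit

Let $W_{n,r}=\sum_ja_n(r+j)X_j$. By stationarity, $(X_r,W_n)$ has the same law as $(X_0,W_{n,r})$. We use this fact, then (1) and (4), and then expand $D_kW_{n,r}$:
$$
\begin{aligned}
\mathbb E[W_nf(W_n)]-v_n\mathbb Ef'(W_n)
&=\sum_ra_n(r)\Big(\mathbb E[X_0f(W_{n,r})]-\mathbb E[X_0W_{n,r}]\,\mathbb Ef'(W_{n,r})\Big)\\
&=\sum_ra_n(r)\sum_k\mathbb E\big[P_kX_0\cdot D_kW_{n,r}\cdot R_k(W_{n,r})\big]\\
&=\sum_{j,k}\sum_ra_n(r)a_n(r+j)\,\mathbb E\big[U_{jk}R_k(W_{n,r})\big].
\end{aligned}
$$
By (2), the last series converges absolutely, and its modulus is at most
$$\sum_{j,k}\ \sup_r\big|\mathbb E[U_{jk}R_k(W_{n,r})]\big|.\tag{5}$$

For all $l$ and $r$, we have $\|D_lW_{n,r}\|_2\le\Delta\max_j|a_n(j)|$. The Lemma thus applies to $V_n=W_{n,r_n}$ for *every* sequence of sites $r_n$. Choosing $r_n$ to attain the supremum within $1/n$, we see that each term of (5) tends to zero. The $(j,k)$ term is at most $2|t|\,\mathbb E|U_{jk}|$, which is summable by (2). By dominated convergence,
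$$\mathbb E\big[W_ne^{\mathrm itW_n}\big]-\mathrm itv_n\,\mathbb Ee^{\mathrm itW_n}\to0\qquad\text{for every }t\in\mathbb R.\tag{6}$$

### Step 4. Conclusion

By (3), every subsequence has a further subsequence along which $v_n\to v\ge0$ and $W_n$ converges in law to some $W$. Also by (3), the $W_n$ are uniformly integrable. Hence $W$ is integrable, and we may pass to the limit in (6). For $\varphi(t)=\mathbb Ee^{\mathrm itW}$ this gives
$$\varphi'(t)=-vt\,\varphi(t),\qquad\varphi(0)=1,$$
so $\varphi(t)=e^{-vt^2/2}$.

Along this further subsequence, the law of $W_n$ and the law $N(0,v_n)$ both converge to $N(0,v)$, so their Lévy distance tends to zero. The original subsequence was arbitrary, and Theorem 1 follows. $\blacksquare$

**Remark.** The proof never uses the geometry of $\mathbb Z^d$. It applies to $X_j=g(\varepsilon_{js};\,s\in G)$ on any countable group $G$, amenable or not. One only writes $rj$, $k^{-1}j$ and $k^{-1}$ in place of $r+j$, $j-k$ and $-k$.

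## 3. Supplement: the invariance principle

The proof of the main theorem is complete. The paper [8] also derives a set-indexed invariance principle, and we show here how to recover it. Convergence of finite-dimensional laws is a special case of Theorem 1. The tightness argument is that of [8], and I claim no novelty for it.

Let $\mathcal A$ be a class of Borel subsets of $[0,1]^d$, and let $\lambda$ be Lebesgue measure. Put $\rho(A,B)=\lambda(A\triangle B)^{1/2}$, and let $\mathcal N(u)$ be the least number of $\rho$-balls of radius $u$ that cover $\mathcal A$. With $Q_j=j+(-1,0]^d$, set
$$Z_n(A)=n^{-d/2}\sum_j\lambda(nA\cap Q_j)X_j,\qquad\sigma^2=\sum_j\mathbb E[X_0X_j].$$
Define $\Delta_p=\sum_j\|D_0X_j\|_p$, and define $\Delta_\psi$ likewise for the Orlicz norm of a Young function $\psi$. Let $\psi_\beta(x)=e^{(x+c)^\beta}-e^{c^\beta}$, where $c=((1-\beta)/\beta)^{1/\beta}$ if $\beta<1$ and $c=0$ otherwise.

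**Theorem 2** ([8, Theorem 2]). *Assume one of the following.*

1. *$\mathcal A$ is a Vapnik–Chervonenkis class of index $V$, and $X_0\in L^p$ and $\Delta_p<\infty$ for some $p\ge2$ with $p>2(V-1)$.*
2. *For some $0<q<2$ and $\beta=2q/(2-q)$, we have $\|X_0\|_{\psi_\beta}+\Delta_{\psi_\beta}<\infty$ and $\int_0^1(\log\mathcal N(u))^{1/q}\,du<\infty$.*
3. *$\|X_0\|_\infty+\Delta_\infty<\infty$ and $\int_0^1(\log\mathcal N(u))^{1/2}\,du<\infty$.*

*Then $Z_n$ converges in law in $C(\mathcal A)$ to the centered Gaussian process with covariance $\sigma^2\lambda(A\cap B)$.*

In case 1, the condition $p\ge2$ is automatic as soon as $\mathcal A$ has two members.

*Proof. Finite-dimensional laws.* Let $h$ be a finite linear combination of indicators of sets in $\mathcal A$, scaled so that $\|h\|_2\le1$. The corresponding combination of the $Z_n(A)$ is $\sum_ja_n(j)X_j$, where
$$a_n(j)=n^{d/2}\int_{Q_j/n}h.$$
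These weights satisfy $\sum_ja_n(j)^2\le\|h\|_2^2$ and $\max_j|a_n(j)|\le n^{-d/2}\|h\|_\infty$.

Let $h_n$ be obtained by averaging $h$ over each cell $Q_j/n$. Then $h_n\to h$ in $L^2(\mathbb R^d)$. By continuity of translation in $L^2$,
$$\sum_ra_n(r)a_n(r+j)=\int h_n(x)h_n(x+j/n)\,dx\to\|h\|_2^2 .$$
Now (3) and dominated convergence give $v_n\to\sigma^2\|h\|_2^2$. Theorem 1 and the Cramér–Wold device give convergence of the finite-dimensional laws.

*Tightness.* For $2\le p<\infty$, martingale differences satisfy $\|\sum_kd_k\|_p^2\le(p-1)\sum_k\|d_k\|_p^2$ [14, Theorem 2.1]. Apply this to $d_k=\sum_ja(j)P_kX_j$. The bound $\|P_kX_j\|_p\le\|D_0X_{j-k}\|_p$ and Young's convolution inequality give
$$\Big\|\sum_ja(j)X_j\Big\|_p\le\sqrt p\,\Delta_p\|a\|_{\ell^2}.$$
Taking the weights associated with $h=\mathbf 1_A-\mathbf 1_B$, we obtain
$$\|Z_n(A)-Z_n(B)\|_p\le\sqrt p\,\Delta_p\,\rho(A,B).\tag{7}$$

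We use the following chaining theorem [12, Theorem 11.6]. Suppose that processes $Z_n$ with continuous paths satisfy $\|Z_n(A)-Z_n(B)\|_\psi\le C\rho(A,B)$ for all $n$, and that $\int_0^1\psi^{-1}(\mathcal N(u))\,du<\infty$. Then
$$\lim_{\eta\to0}\ \sup_n\ \mathbb E\sup_{\rho(A,B)<\eta}|Z_n(A)-Z_n(B)|=0.\tag{8}$$
We also use the standard equivalence, up to constants depending on $\beta$, of $\|Y\|_{\psi_\beta}$ and $\sup_{p\ge2}p^{-1/\beta}\|Y\|_p$. By (7), the chaining theorem applies in each case:

1. Take $\psi(x)=x^p$. The integral converges because $\mathcal N(u)\le Cu^{-2(V-1)}$ for $0<u<1$ [18, Theorem 2.6.4].
2. Take $\psi=\psi_q$. Here $\sqrt p\,\Delta_p\le Cp^{1/2+1/\beta}=Cp^{1/q}$ for all $p\ge2$, and the integral converges by hypothesis.
3. Take $\psi=\psi_2$. Here $\Delta_p\le\Delta_\infty$ for all $p\ge2$, and the integral converges by hypothesis.

Since $\mathcal A$ is totally bounded, (8) and convergence of the finite-dimensional laws prove the theorem. $\blacksquare$
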